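# The Complete RSK Correspondence on a Single Ghost-Box-Ball Lane: Insertion at All Times and Optimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ercolani and Ramalheira-Tsu proved that one time step of the ghost-box-ball system performs the Schensted insertion of one word into one row. We extend this in two directions. First, $s$ time steps are described by inserting $s$ explicit words into a row. Second, a single uncoloured ghost-box-ball system computes the whole Robinson-Schensted-Knuth correspondence, and we determine the size this requires. With affine encoding and decoding, the least number of blocks that computes the first $r$ rows of both tableaux of an $m\times n$ matrix, $2\le m\le n$, is $\exp\Theta(rm\log(2n/m))$. One time step attains this order, and no number of time steps improves it. For two-row matrices the original encoding is exactly optimal.

## 1. Introduction

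### 1.1 Background

The box-ball system of Takahashi and Satsuma [TS] has several known links with the Robinson-Schensted-Knuth (RSK) correspondence. A particularly economical one is due to Ercolani and Ramalheira-Tsu [ER21]. They allow blocks of length zero, called ghosts, and show that the resulting automaton carries out one row insertion with no colours and no capacities.

Constructions that reach whole tableaux enlarge the automaton, either by colours [F] or by several coupled lanes [ER22, IMSS]. This leaves open how much of RSK the original one-lane system can carry out if it is given more blocks and more time. We answer that question here.

### 1.2 The Ghost-Box-Ball System and the RSK Correspondence

#### 1.2.1 The coordinate evolution

A state with $N$ blocks is a vector
$$z=(z_1,\dots,z_{2N-1})=(Q_1,W_1,\dots,W_{N-1},Q_N)\in\mathbb N_0^{2N-1}.$$
The $Q_k$ are the lengths of the blocks of balls, the $W_k$ are the lengths of the gaps, and $W_N=\infty$. A zero coordinate is a ghost. One time step is the map $\chi$ given by
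$$Q_k'=\min\Big(W_k,\ \sum_{j\le k}Q_j-\sum_{j<k}Q_j'\Big),\qquad W_k'=Q_{k+1}+W_k-Q_k'.\tag{1.1}$$
These formulae also define a continuous, positively homogeneous map on $\mathbb R^{2N-1}$.

By [ER21, §4.6], the ghost-box-ball algorithm acts as $\chi$ on states with $Q_1=0$. The main result of that paper is that
$$\chi(0,x_1,a_1,\dots,x_n,a_n)=(b_1,y_1,\dots,b_n,y_n,b_{n+1}),\tag{1.2}$$
where inserting the word $1^{a_1}\cdots n^{a_n}$ into the row $1^{x_1}\cdots n^{x_n}$ leaves the row $1^{y_1}\cdots n^{y_n}$ and bumps $1^{b_1}\cdots n^{b_n}$. The two procedures moreover agree ball by ball.

#### 1.2.2 The RSK correspondence

Let $A\in\mathbb N_0^{m\times n}$. Read its $j$-th row as the word $1^{A_{j1}}\cdots n^{A_{jn}}$ and insert these words in order. This produces tableaux $(\mathsf P,\mathsf Q)$ of a common shape $\lambda(A)$. Transposing $A$ exchanges the tableaux, so we assume $m\le n$.

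Let $\mathrm{RSK}_r(A)$ list the multiplicity of each letter in each of the first $r$ rows of $\mathsf P$ and of $\mathsf Q$. Thus $\mathrm{RSK}_m$ is the complete correspondence, and (1.2) concerns $m=2$.

### 1.3 Statement of Results

Place the left end of the first block at $0$ at time $0$, and let $Y_k^t$ be the position of the right end of the $k$-th block at time $t$. Our first result extends the description of the new row in (1.2) to any number of steps.

**Theorem 1.1.** *Let $z$ be a state with $n+s$ blocks, $s\ge1$, and put $z_0=0$. For $0\le i\le s$ let $w_i$ be the weakly increasing word on $\{0,\dots,n\}$ in which the letter $j$ occurs*
$$B_{ij}=(s-i)\,z_{2j+i}+\sum_{h=2j+i}^{2j+2i-1}z_h$$
*times. Insert $w_1,\dots,w_s$ into the row $w_0$, discarding bumped letters. For $1\le k\le n$, the resulting row contains exactly $Y^0_{k+s}-Y^s_k$ copies of $k$.*

For $s=1$ and $Q_1=0$, the two words are those of (1.2), and $Y^0_{k+1}-Y^1_k=W_k'$.

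Our main result goes the other way, from RSK to the automaton.

**Definition 1.2.** A *realisation* of $\mathrm{RSK}_r$ with $N$ blocks consists of a time $t\ge0$, an integer affine encoding $\mathcal E$ and an affine decoding $\mathcal D$ for which the following diagram commutes:
$$\begin{array}{ccc}
\mathbb N_0^{2N-1}&\xrightarrow{\quad\chi^t\quad}&\mathbb N_0^{2N-1}\\[2pt]
{\scriptstyle\mathcal E}\big\uparrow&&\big\downarrow{\scriptstyle\mathcal D}\\[2pt]
\mathbb N_0^{m\times n}&\xrightarrow{\ \mathrm{RSK}_r\ }&\mathbb R^{r(m+n)}.
\end{array}$$
Let $N_r(m,n)$ be the least such $N$. No bound is placed on $t$ or on the coefficients of $\mathcal E$ and $\mathcal D$.

As in [ER21], the vertical maps are affine, so every nonlinear operation is performed by the balls.

**Theorem 1.3.** *There are absolute constants $c,C>0$ such that, for $2\le m\le n$ and $1\le r\le m$,*
$$c\,rm\log\frac{2n}{m}\ \le\ \log N_r(m,n)\ \le\ C\,rm\log\frac{2n}{m}.$$
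*The upper bound is attained by one time step of a ghost-box-ball state with $Q_1=0$. Moreover, $N_2(2,n)=n+1$.*

For $n\times n$ matrices, the complete correspondence therefore needs $2^{\Theta(n^2)}$ blocks, and the first rows alone need $2^{\Theta(n)}$. The substance of the theorem is the lower bound, which holds uniformly in time.

Section 2 solves the dynamics and proves Theorem 1.1. Section 3 constructs the realisations. Section 4 proves the lower bound and compares our results with the literature.

## 2. The Ghost-Box-Ball System at All Times

Throughout this section $z$ may be any real vector.

### 2.1 Positions and Tau Functions

Let $X_k^t$ be the left end of the $k$-th block at time $t$. Thus $X_1^0=0$ and
$$X_k^{t+1}=X_k^t+Q_k^t=Y_k^t,\qquad X_{k+1}^t=X_k^{t+1}+W_k^t.$$
These relations are consistent by the second equation of (1.1). Put $T_k^t=X_1^t+\dots+X_k^t$, with $T_0^t=0$ and $T_{N+1}^t=\infty$. The coordinates of $\chi^t(z)$ are linear combinations of the $T_k^t$ and $T_k^{t+1}$, $1\le k\le N$.

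Adding $\sum_{j<k}Q'_j$ to both sides of the first equation of (1.1) gives
$$T_k^{t+2}+T_k^t=\min\big(2T_k^{t+1},\ T_{k-1}^{t+2}+T_{k+1}^t\big).\tag{2.1}$$
This recurrence determines $T$ from its values at $t=0,1$.

### 2.2 The Solution in Terms of Chains

Define $\sigma_0=0$ and $\sigma_h=z_h-\sigma_{h-1}$, so that $z_h-z_{h-1}=\sigma_h-\sigma_{h-2}$.

**Definition 2.1.** Fix $1\le k\le N$ and $t\ge1$. Put $p=\min(t-1,2(N-k))$ and $\gamma_i=t-i$. A *chain* is an integer sequence
$$0\le v_1<\dots<v_p\le 2k+p-1,\qquad v_i\equiv i-1\pmod 2.$$
Equivalently, $v_i=2a_i+i-1$ with $0\le a_1\le\dots\le a_p\le k$. We write
$$\langle v\rangle=\sum_i\gamma_i\sigma_{v_i},\qquad [v]=\sum_i\sigma_{v_i},\qquad g_k^t=\max_v\langle v\rangle.$$

The next statement is a form of the shortest-path solution of Kamioka and Takagaki [KT]. We include a proof because we need this exact form, including the effect of the boundary $W_N=\infty$.

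**Proposition 2.2.** *The function $T_k^t+g_k^t$ is linear in $z$. If $p=t-1$, then*
$$T_k^t+g_k^t=\sum_{l=1}^k(z_1+\dots+z_{2l+t-2})+\sum_{i=1}^p\gamma_i\sigma_{i-1}.\tag{2.2}$$

*Proof.* Consider Dyck paths of height at most $2N-1$. Give an up-step ending at height $h$ the cost $z_h$. Let $M_s$ be the sum of $\delta^{\mathrm{cost}}$ over such paths of semilength $s$, and put $\tau_k^t=\det(M_{t+i+j})_{0\le i,j<k}$.

By the Lindström-Gessel-Viennot lemma [GV], $\tau_k^t$ is the sum of $\delta^{\mathrm{cost}}$ over families of $k$ disjoint paths, the $l$-th running from $(2-2l,0)$ to $(2t+2l-2,0)$. In particular $\tau^t_{N+1}=0$. The Desnanot-Jacobi identity gives
$$\tau_k^{t+2}\tau_k^t=(\tau_k^{t+1})^2+\tau_{k-1}^{t+2}\tau_{k+1}^t.$$
Letting $\delta\to0^+$ shows that the least cost of a family satisfies (2.1). For $t=0,1$ there is only one family, and its cost is $T_k^t$. Hence the least cost is $T_k^t$ for all $t$.

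The first $2l-2$ steps of the $l$-th path must go up, and the last $2l-2$ must go down. What remains is a Dyck path $\Gamma_l$ of semilength $t$, raised by $2l-2$, with $\Gamma_1\le\dots\le\Gamma_k$.

Describe $\Gamma_l$ by the diamonds lying between it and the lowest zigzag. The diamonds of rank $i$ are labelled $(i,c)$ with $0\le c<\gamma_i$, and $(i+1,c)$ rests on $(i,c)$ and $(i,c+1)$. The height restriction says that only ranks $i\le p$ occur. Adding a diamond of rank $i$ to $\Gamma_l$ changes the cost by
$$z_{2l+i-1}-z_{2l+i-2}=\sigma_{2l+i-1}-\sigma_{2l+i-3}.$$

Let $a(i,c)$ be the number of paths that do not contain $(i,c)$. Families correspond to the order-preserving maps $a$ from the diamonds of rank at most $p$ to $\{0,\dots,k\}$. By telescoping, the cost of a family is
$$\Lambda(z)-\sum_{i,c}\sigma_{2a(i,c)+i-1},$$
where $\Lambda$ is linear and independent of the family. When $p=t-1$, taking $a\equiv0$ identifies $\Lambda$ with the right side of (2.2).

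It remains to show that the maximum of the sum over $(i,c)$ is $g_k^t$. Maps that are constant on ranks give exactly the values $\langle v\rangle$. For a general map, take $\theta$ uniform in $[0,1)$ and put $c_i=\lfloor\theta\gamma_i\rfloor$. Then $(i+1,c_{i+1})$ rests on $(i,c_i)$, so the numbers $a_i=a(i,c_i)$ define a random chain $v$. Each $c_i$ is uniform, so the sum equals the mean of $\langle v\rangle$, which is at most $g_k^t$. ∎

### 2.3 Iterated Schensted Insertion

*Proof of Theorem 1.1.* Let $L_k$ be the number of letters at most $k$ in the final row. By Schensted's theorem, $L_k$ is the largest sum of the $B_{ij}$ along a down-right path from $(0,0)$ to $(s,k)$. Such a path enters row $i$ in a column $a_i$, where $0\le a_1\le\dots\le a_s\le k$.

Put $t=s+1$. For $k\le n$ we have $p=s$. Raising $a_i$ from $j-1$ to $j$ changes the sum by
$$B_{i-1,j}-B_{i,j-1}=(s-i+1)(z_{2j+i-1}-z_{2j+i-2})=\gamma_i(\sigma_{2j+i-1}-\sigma_{2j+i-3}).$$
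Comparing with the path for which all $a_i=0$ gives
$$L_k=L_0+\sum_{j=1}^kB_{sj}+g_k^t-\sum_i\gamma_i\sigma_{i-1}.$$
By (2.2),
$$L_k+T_k^t=L_0+\sum_{j=1}^k\big(B_{sj}+z_1+\dots+z_{2j+s-1}\big)=L_0+\sum_{j=1}^kY^0_{j+s}.$$
This also holds for $k=0$. Take differences in $k$ and use $T_k^t-T_{k-1}^t=Y_k^s$. ∎

**Example 2.3.** For $n=1$ and $s=2$, consider
$$(3,3,1,2,2)\mapsto(3,1,1,3,2)\mapsto(1,1,3,2,2).$$
The words are $w_0=1^6$, $w_1=0^61^2$ and $w_2=0^41^4$, and the final row is $0^{10}1^4$. Correspondingly, $Y_3^0-Y_1^2=11-7=4$.

**Remark 2.4.** Theorem 1.1 locates every block of an arbitrary state. Append a gap of length $s$ times the number of balls, followed by $s$ filled ghosts. This does not affect the original blocks during the first $s$ steps.

## 3. The Complete RSK Correspondence on One Lane

### 3.1 Greene's Theorem

We use Greene's theorem [G] in its lattice path form [NY]. For $k\le\min(m,n)$, the number
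$$G_k(A)=\lambda_1(A)+\dots+\lambda_k(A)$$
is the largest sum of entries covered by $k$ disjoint down-right paths, the $i$-th running from $(1,i)$ to $(m,n-k+i)$. This formula extends $G_k$ continuously and homogeneously to real matrices.

The letters at most $c$ in $\mathsf P$ fill the shape of the first $c$ columns of $A$. The letters at most $j$ in $\mathsf Q$ fill the shape of the first $j$ rows. Hence $\mathrm{RSK}_r$ is a linear function of at most $r(m+n)$ Greene numbers $G_k$, $k\le r$, of such submatrices.

### 3.2 A One-Step Realisation

**Proposition 3.1.** *There is a realisation of $\mathrm{RSK}_r$ with $t=1$, $Q_1=0$ and*
$$N\le1+r(m+n)\binom{m+n}{m}^r,$$
*in which each required Greene number appears as the length of a block.*

*Proof.* Each Greene number is the maximum of sums $\ell_1,\dots,\ell_s$ of entries of $A$, with $s\le\binom{m+n}{m}^r$. Let $|A|$ be the sum of all the entries. Encode this Greene number by the segment of $s$ blocks and gaps
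$$(\ell_1,\ell_2),\ (\ell_2,\ell_3),\ \dots,\ (\ell_{s-1},\ell_s),\ (\ell_s,|A|).$$
Concatenate the segments after an initial pair $(0,0)$, and replace the last gap by $\infty$.

The load $c_k=\sum_{j\le k}(Q_j-Q_j')$ satisfies
$$Q_k'=\min(W_k,c_{k-1}+Q_k),\qquad c_k=\max(0,c_{k-1}+Q_k-W_k).$$
Suppose the load is zero on entering a segment. By induction, $c_{k-1}+Q_k=\max(\ell_1,\dots,\ell_j)$ at its $j$-th block. The last block therefore acquires length $\max_j\ell_j\le|A|$, and the load returns to zero. ∎

Since $\binom{m+n}{m}\le(2en/m)^m$, this proves the upper bound in Theorem 1.3.

### 3.3 Two-Row Matrices

**Proposition 3.2.** $N_2(2,n)=n+1$.

*Proof.* If $A$ has rows $x$ and $a$, then (1.2) gives the two rows $y$ and $b$ of $\mathsf P$. The tableau $\mathsf Q$ is determined linearly by the shape and by $\sum a_i=b_1+\dots+b_{n+1}$. So $n+1$ blocks suffice.

Conversely, RSK is injective, so $\mathcal E$ is injective on $\mathbb N_0^{2\times n}$. An integer affine map with this property has rank $2n$. Hence $2N-1\ge2n$. ∎

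## 4. A Lower Bound for All Times

Simply counting the hyperplanes along which the output fails to be linear does not give a bound uniform in $t$. We instead show that they fall into polynomially many types, and that within one type they can bend in only one direction. We then find a function inside RSK whose hyperplanes bend both ways.

### 4.1 Optimal Chains and Shift Pairs

Fix $k$ and $t$, and regard $\sigma\in\mathbb R^{2N}$ as arbitrary. A chain is *optimal* if it attains $g_k^t$. Chains are closed under the entrywise maximum $\vee$ and minimum $\wedge$, and
$$\langle v\vee w\rangle+\langle v\wedge w\rangle=\langle v\rangle+\langle w\rangle.$$
Hence optimal chains are also closed under these operations.

**Lemma 4.1.** *If $v$ is optimal and $w\ge v$ is a chain, then $[v]\ge[w]$. Equality holds only if $\sigma_{v_i}=\sigma_{w_i}$ for all $i$.*

*Proof.* For each $c$, the sequence $(v_1,\dots,v_{c-1},w_c,\dots,w_p)$ is a chain. Therefore
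$$R_c=\sum_{i\ge c}\gamma_i(\sigma_{v_i}-\sigma_{w_i})\ge0.$$
Summation by parts gives
$$[v]-[w]=\frac{R_1}{\gamma_1}+\sum_{c\ge2}\Big(\frac1{\gamma_c}-\frac1{\gamma_{c-1}}\Big)R_c.$$
All the coefficients are positive, and both claims follow. ∎

**Definition 4.2.** A *shift pair* is a pair of chains
$$v=(\alpha,e_1,e_2,\mu,\beta),\qquad \tilde v=(\alpha,\mu,e_3,e_4,\beta),$$
where $\alpha,\mu,\beta$ are possibly empty sequences, $e_2<e_3$, and the *middle* $\mu$ lies strictly between $e_2$ and $e_3$. Let $a$ and $b$ be the first and last indices at which the chains differ. The *type* of the pair is $(k,t,a,b,e_1,e_2,e_3,e_4)$.

Since $\gamma_i-\gamma_{i+2}=2$, a shift pair satisfies
$$\langle\tilde v\rangle-\langle v\rangle=\big(\gamma_{b-1}\sigma_{e_3}+\gamma_b\sigma_{e_4}-\gamma_a\sigma_{e_1}-\gamma_{a+1}\sigma_{e_2}\big)+2[\mu].\tag{4.1}$$
The bracket depends only on the type.

We have $p\le2N-2$, and each $e_i$ has a prescribed parity. So for fixed $k$ and $t$ there are fewer than $2N^2\cdot N^4$ types, however large $t$ is.

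Let $\Pi$ be the convex hull of the linear forms $\langle v\rangle$. Distinct chains give distinct forms.

**Lemma 4.3.** *Every edge of $\Pi$ is either parallel to a form $\sigma_h-\sigma_{h'}$, or contains $\langle v\rangle$ and $\langle\tilde v\rangle$ for some shift pair.*

*Proof.* Suppose the first alternative fails. Then there is a $\sigma$ with pairwise distinct coordinates whose optimal chains are exactly those on the edge. Among pairs of distinct optimal chains $v\le\tilde v$, choose one that differs in the fewest entries. Let $a$ and $b$ be the first and last indices at which they differ. Distinctness of the coordinates gives $a<b$.

*Step 1: $\tilde v_i>v_{i+1}$ for $a\le i<b$.* Otherwise $\tilde v_i<v_{i+1}$ by parity. Exchanging the tails of $v$ and $\tilde v$ after index $i$ then gives two chains with the same total value, so both are optimal. This contradicts minimality.

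*Step 2: $\tilde v_i\le v_{i+2}$ for $i\le p-2$.* Obtain $w$ from $v$ by replacing each $v_{i+2}$ with $\max(v_{i+2},\tilde v_i)$. Obtain $\tilde w$ from $\tilde v$ by replacing each $\tilde v_i$, $i\le p-2$, with $\min(v_{i+2},\tilde v_i)$. Both are chains, and
$$\langle w\rangle+\langle\tilde w\rangle-\langle v\rangle-\langle\tilde v\rangle=2([v]-[w]).$$
The left side is at most $0$ by optimality, and the right side is at least $0$ by Lemma 4.1. The equality case of that lemma and distinctness of the coordinates give $w=v$.

*Step 3: $\tilde v_i=v_{i+2}$ for $a\le i\le b-2$.* By Steps 1 and 2,
$$v_{i+1}<\tilde v_i\le v_{i+2}<\tilde v_{i+1}.$$
So $\tilde v_i$ may replace $v_{i+2}$ in $v$, and $v_{i+2}$ may replace $\tilde v_i$ in $\tilde v$. Optimality gives $\sigma_{\tilde v_i}=\sigma_{v_{i+2}}$, and hence $\tilde v_i=v_{i+2}$.

Steps 1 and 3 say that $(v,\tilde v)$ is a shift pair. ∎

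**Lemma 4.4.** *Let $(v,\tilde v)$ and $(v',\tilde v')$ be shift pairs of the same type, with middles $\mu$ and $\mu'$. Put $\nu=\mu\vee\mu'$.*

1. *If $v$ is optimal, then $[\mu]\ge[\nu]$. If $v'$ is optimal, then $[\mu']\ge[\nu]$.*
2. *If all four chains are optimal, then $\sigma_{\mu_i}=\sigma_{\nu_i}=\sigma_{\mu'_i}$ for all $i$.*

*Proof.* In any of the four chains, the middle may be replaced by any increasing sequence of the same length and parities lying strictly between $e_2$ and $e_3$. Call these sequences admissible. They are closed under $\vee$ and $\wedge$, so (1) follows from Lemma 4.1.

Let $f$ be the contribution of an admissible middle to the value of $v$, or equally of $v'$. Its contribution to $\tilde v$ or $\tilde v'$ is $f+2[\,\cdot\,]$. Under the hypothesis of (2), both $\mu$ and $\mu'$ maximise each of these two functions. Each function is a sum over entries, so $\nu$ maximises both as well. Subtracting gives $[\mu]=[\nu]=[\mu']$. Now apply the equality case of Lemma 4.1. ∎

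### 4.2 A Function That Needs Many Blocks

For $x=(u,\xi_1,\dots,\xi_{2D})\in\mathbb R^{2D+1}$, put
$$\Phi_D(x)=\max\Big(u+\sum_{j\text{ odd}}|\xi_j|,\ \sum_{j\text{ even}}|\xi_j|\Big).$$

**Proposition 4.5.** *Let $E:\mathbb R^{2D+1}\to\mathbb R^{2N-1}$ be affine and let $t\ge0$. Suppose that, near $0$, $\Phi_D$ is an affine function plus a linear combination of the coordinates of $\chi^t\circ E$. Then $2^D\le16N^8$.*

*Proof.* We pull every function of $\sigma$ back to $x$ through $E$. By Proposition 2.2, $\Phi_D$ is near $0$ an affine function plus a linear combination of at most $2N$ functions $g_k^t$ and $g_k^{t+1}$. These have fewer than $4N^7$ types of shift pair in total.

Put $L=\lceil\log_2 2N\rceil$, so that $2^L<4N$. We may assume $L<D$.

*Step 1: test points.* Let $s_j=1$ for odd $j$ and $s_j=-1$ for even $j$. For $\varepsilon\in\{\pm1\}^{2D}$ define
$$h_\varepsilon=u+\sum_js_j\varepsilon_j\xi_j.$$
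For small $\eta>0$, let $x_j(\varepsilon)$ be the point with
$$\xi_i=\varepsilon_i\eta^i\ \ (i\le j),\qquad \xi_i=0\ \ (i>j),\qquad u=-\sum_{i\le j}s_i\eta^i.$$
Write $x(\varepsilon)=x_{2D}(\varepsilon)$. Then $h_\varepsilon(x(\varepsilon))=0$, and near $x(\varepsilon)$ the function $\Phi_D$ is linear plus $\max(0,h_\varepsilon)$.

For an affine function $\ell$, with $\partial_i=\partial/\partial\xi_i$, we have
$$\ell(x_j(\varepsilon))=\ell(0)+\sum_{i\le j}\eta^i\big(\varepsilon_i\partial_i\ell-s_i\partial_u\ell\big).\tag{4.2}$$
Let $\mathcal L$ be the finite set of all differences $\langle v\rangle-\langle w\rangle$, $[v]-[w]$ and $\sigma_h-\sigma_{h'}$. Fix $\eta$ so small that the test points lie in the neighbourhood where the hypothesis holds, and that for every $\ell\in\mathcal L$, $\varepsilon$ and $j$, the sign of (4.2) is that of its first nonzero coefficient. In particular, a chain that is optimal at $x(\varepsilon)$ is optimal at every $x_j(\varepsilon)$.

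*Step 2: fixing the first $2L$ signs.* If $\partial_u\ell\ne0$, the coefficients of $\eta,\dots,\eta^{2L}$ in (4.2) all vanish for at most one choice of $(\varepsilon_1,\dots,\varepsilon_{2L})$. Up to sign there are fewer than $2N^2<4^L$ forms $\sigma_h-\sigma_{h'}$. We may therefore fix $\varepsilon_1,\dots,\varepsilon_{2L}$ so that the following holds.

$(\ast)$ *If $\sigma_h-\sigma_{h'}$ vanishes at $x_j(\varepsilon)$ for some $j\ge2L$, then it does not depend on $u$.*

From now on we consider only the $4^{D-L}$ sign vectors with this prefix.

*Step 3: a shift pair for each sign vector.* Take a generic point $x$ of the hyperplane $h_\varepsilon=0$ close to $x(\varepsilon)$. Then chains optimal at $x$ are optimal at $x(\varepsilon)$, and every member of $\mathcal L$ vanishing at $x$ is a multiple of $h_\varepsilon$.

Since $\Phi_D$ is not affine near $x$, one of the functions $g$ is not affine near $x$. Its optimal chains at $x$ span a face of its polytope $\Pi$, and they do not all have the same pull-back. The graph of a face is connected. So the direction of some edge of this face pulls back to a nonzero multiple of $h_\varepsilon$.

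The form $h_\varepsilon$ vanishes at $x(\varepsilon)$ and depends on $u$. By $(\ast)$, this edge is not parallel to any $\sigma_h-\sigma_{h'}$. Lemma 4.3 therefore provides a shift pair, both of whose chains are optimal at $x(\varepsilon)$, with
$$\langle\tilde v\rangle-\langle v\rangle=\kappa h_\varepsilon,\qquad\kappa\neq0.$$
Choose one such pair for each $\varepsilon$.

*Step 4: two pairs of the same type.* Suppose that $\varepsilon\ne\varepsilon'$ receive pairs of the same type, with middles $\mu,\mu'$ and constants $\kappa,\kappa'$. Let $j>2L$ be the first index at which $\varepsilon$ and $\varepsilon'$ differ. Put
$$\nu=\mu\vee\mu',\qquad F=[\mu]-[\nu],\qquad F'=[\mu']-[\nu].$$
Both $F$ and $F'$ belong to $\mathcal L$. By (4.1),
$$\kappa h_\varepsilon-\kappa'h_{\varepsilon'}=2(F-F').\tag{4.3}$$

All four chains are optimal at $x_{j-1}(\varepsilon)=x_{j-1}(\varepsilon')$. By Lemma 4.4(2), $F$ and $F'$ are sums of forms $\sigma_h-\sigma_{h'}$ that vanish at this point. By $(\ast)$, neither depends on $u$. Hence (4.3) gives $\kappa=\kappa'$.

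By Lemma 4.4(1), $F(x(\varepsilon))\ge0$ and $F'(x(\varepsilon'))\ge0$. In the expansions (4.2) of these two numbers, all coefficients before that of $\eta^j$ vanish. So the coefficients of $\eta^j$ are nonnegative:
$$\varepsilon_j\partial_jF\ge0,\qquad-\varepsilon_j\partial_jF'\ge0.$$
Applying $\varepsilon_j\partial_j$ to (4.3) gives $2\kappa s_j\ge0$. Thus $s_j$ has the sign of $\kappa$.

*Step 5: counting.* By Step 4, all sign vectors of a given type share one constant $\kappa$, and any two of them first differ at an index $j$ with $s_j\kappa>0$. There are $D-L$ such indices beyond the prefix, so each type contains at most $2^{D-L}$ sign vectors. Therefore
$$4^{D-L}\le4N^7\cdot2^{D-L},$$
which gives $2^D\le4N^7\cdot2^L\le16N^8$. ∎

### 4.3 Finding the Function Inside RSK

**Lemma 4.6.** *Let $k,q,d\ge1$ satisfy $2k+q+1\le m$ and $2^d(6k+2q+3)\le n$, and put $D=kqd$. There is an affine map $x\mapsto A(x)$ into real $m\times n$ matrices such that $A(0)$ has positive entries and $G_k(A(x))-\Phi_D(x)$ is affine near $0$.*

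*Proof.* Let $c_{i,j}$ be the column in which the $i$-th path steps from row $j$ to row $j+1$. Set $c_{i,0}=i$ and $c_{i,m}=n-k+i$. Families of disjoint paths correspond to arrays satisfying
$$c_{i,j}\le c_{i,j+1}<c_{i+1,j}.\tag{4.4}$$

*Step 1: prescribing the weights.* Put $S_j(c)=A_{j1}+\dots+A_{jc}$. Up to a linear function of $A$ that does not depend on the family, the weight of a family is
$$\sum_{j=1}^{m-1}\sum_{i=1}^kf_j(c_{i,j}),\qquad f_j(c)=S_j(c)-S_{j+1}(c-1).$$
The $f_j$ may be prescribed arbitrarily: take $S_m=0$ and solve upwards, which is a linear operation. All families cover the same number of cells, so we may afterwards add a constant to every entry to make $A(0)$ positive.

We take $f_j=0$ unless $k\le j\le k+q+1$, and we call $c_{i,k+j}$ the column of path $i$ at *stage* $j$, for $0\le j\le q+1$.

Every array on these stages that satisfies (4.4) extends to a full family. Above the stages, put $c_{i,j}=i$ for $j\le k-i$ and $c_{i,j}=c_{i,k}$ for $k-i<j\le k$. Below them, keep the columns constant until $j=m-k$, and then use the same rule rotated through a half turn. So it suffices to maximise over arrays on the stages.

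*Step 2: levels.* Divide the first $2^d(6k+2q+3)$ columns into consecutive bins of $2^d$ columns, numbered $6,7,\dots,6k+2q+8$. At stage $j$, say that the columns of bin $3y+2j$ have *level* $y$. The permitted levels are

- $2,4,\dots,2k$ at stage $0$;
- $2,3,\dots,2k+1$ at stages $1,\dots,q$;
- $2,4,\dots,2k+2$ at stage $q+1$.

Give all other columns a weight so negative that they are never optimal. Consecutive stages use different bins. Hence, for permitted columns, (4.4) is equivalent to
$$y_{i,j}\le y_{i,j+1}<y_{i+1,j}$$
for the levels, and the column within each bin is free. In particular $y_{i,0}=2i$ and $y_{i,1}=2i+\omega_i$ with $\omega_i\in\{0,1\}$.

*Step 3: leaving two choices of levels.* Subtract from the weight the penalty
$$2\sum_i(y_{i,q}-y_{i,1})+\omega_k-\omega_1.$$
This can be built into the $f_j$, since $\omega_k$ and $\omega_1$ count the paths at levels $2k+1$ and $3$ at stage $1$.

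If the sum is positive, the penalty is at least $1$. If the sum vanishes, then $y_{i,j}=2i+\omega_i$ for $1\le j\le q$. In that case $\omega_i=1$ forces $y_{i,q+1}\ge2i+2$, hence $y_{i+1,q}\ge2i+3$, hence $\omega_{i+1}=1$. So the penalty is always nonnegative. It vanishes exactly when
$$y_{i,j}=2i+\omega\qquad(1\le i\le k,\ 1\le j\le q)$$
for a single $\omega\in\{0,1\}$. Both values of $\omega$ occur, with $y_{i,q+1}=2i+2\omega$.

*Step 4: the variables.* To each permitted level $y$ at each stage $1\le j\le q$, allot $d$ of the variables $\xi_l$ with $l\equiv y\pmod2$, using each variable once. Add to the weights of the $2^d$ columns of that bin the $2^d$ signed sums of these variables. The best column then contributes the sum of their absolute values. Finally, add $u$ to the weights of level $3$ at stage $1$.

For small $x$, only arrays of penalty zero are optimal. The best one with $\omega=1$ has weight $u+\sum_{l\text{ odd}}|\xi_l|$, and the best one with $\omega=0$ has weight $\sum_{l\text{ even}}|\xi_l|$. ∎

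### 4.4 Proof of the Main Theorem

*Proof of Theorem 1.3.* By Section 3, only the lower bound remains. Take a realisation with $N$ blocks.

If only the first row of $A$ is nonzero, that row can be read from $\mathrm{RSK}_1(A)$. So $\mathcal E$ has rank at least $n$, and
$$N\ge\frac{n+1}{2}\ge\sqrt n.$$
In particular $N\ge2$. For $m<22$ this already proves the bound.

Now let $m\ge22$. Apply the identity $\mathrm{RSK}_r=\mathcal D\circ\chi^t\circ\mathcal E$ to large integer multiples of $A$ and rescale. By homogeneity and continuity, the identity also holds with $\mathcal D$ and $\mathcal E$ replaced by their linear parts. It then extends to all nonnegative real matrices. Thus, for $k\le r$, the number $G_k(A)$ is a linear combination of the coordinates of $\chi^t$ applied to a linear function of $A$.

Put
$$q=\lfloor m/22\rfloor,\qquad k=\min(r,q),\qquad d=\lfloor\log_2(2n/m)\rfloor.$$
Then $2k+q+1\le m$ and $6k+2q+3\le11q\le m/2$, so Lemma 4.6 applies. Proposition 4.5 gives
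$$2^{kqd}\le16N^8\le N^{12}.$$
Finally $q\ge m/44$, $k\ge r/44$ and $d\ge\frac12\log_2(2n/m)$. ∎

**Remark 4.7.** The lower bound also holds for several uncoupled lanes, each run for its own time, with $N$ the total number of blocks. Indeed, the counts $2N^2$ and $4N^7$ in Proposition 4.5 are superadditive, and we need only include the lane in the type.

### 4.5 Comparison with the Literature

The closest work is [ER21], which treats one insertion and one time step. Its ball-by-ball matching is finer than anything claimed here for $s>1$ or $m>2$.

In [ER22] the same authors couple several box-ball evolutions to ultradiscretise the full Kostant-Toda lattice, and they indicate by an example how that system captures both RSK tableaux. Imamura, Mucciconi, Sasamoto and Scrimshaw [IMSS] build skew column RSK dynamics from a two-lane box-ball map. Fukuda [F], and Kobayashi and Tsujimoto [KoT], relate insertion to systems with several kinds of ball. Petrov [P] obtains row insertion and box-ball dynamics by composing one local map. Theorem 1.3 and Remark 4.7 show that some such additional structure is necessary for a realisation of RSK of polynomial size.

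Theorem 1.1 rests on the solution of Kamioka and Takagaki [KT]; see also the minimum-weight flows of Nakata [N]. What it adds is the explicit list of words that turns that solution into Schensted insertion.

The uncrossing of optimal chains is a standard device. Writing a piecewise linear function as a signed sum of support functions of polytopes is also familiar from the study of neural networks [HL]. To our knowledge, the edge description in Lemma 4.3, the obstruction in Proposition 4.5 and Theorem 1.3 are new.

## 5. Conclusions

The correspondence of [ER21] extends in both directions, at very different costs. Any $s$ steps of the automaton reduce to row insertions on an array with $s+1$ rows. The complete RSK correspondence reduces to the automaton as well, but for square matrices only with exponentially many blocks. The construction of Proposition 3.1 simply lists path families, and the lower bound shows that no one-lane construction beats it by more than a constant factor in the exponent.

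We have not determined that constant. For fixed $m$, taking $k=\lfloor m/4\rfloor$ and $q=m-2k-1$ in Lemma 4.6, and noting that there are at most $n^{k(m-k)}$ families of $k$ paths, gives
$$c_m\,n^{m^2/64-O(m)}\le N_m(m,n)\le C_m\,n^{m^2/4+1}.$$
Our lower bound also uses exactness on matrices with unbounded entries, so it says nothing about realisations valid only for permutation matrices. Finally, it remains open whether a bounded number of colours, or of coupled lanes, suffices for a realisation of polynomial size.
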